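\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{$\otilde(n/\epsilon)$ Spectral Sketches for the Laplacian\\
without Expander Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati and Sidford proved that a graph with $n$ vertices, $m$ edges and
polynomially bounded weights can be compressed, in $\otilde(m)$ time, into a
sketch of size $\otilde(n/\epsilon)$ that estimates the Laplacian quadratic
form at any fixed vector within a factor $1\pm\epsilon$. Their proof, and every
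later proof that we know of, relies on expander decomposition.

We give a short proof from first principles. Each vertex picks a random neighbor
as its center, in such a way that few distinct centers occur. This splits a query
into a low-dimensional part, which we handle by hashing, and a small residual,
which we handle by sampling edges. The analysis consists of first and second
moment calculations. It also gives better bounds: the sketch has size
$O(n\epsilon^{-1}\sqrt{\log(e/\epsilon)})$ for arbitrary positive weights, and is
built in $O(m)$ time once the edges are sorted. The pseudoinverse sketch and the
all-pairs effective resistance algorithm of Jambulapati and Sidford follow by
their reductions, which we include.
\end{abstract}

\section{Introduction}

The Laplacian of a weighted graph $G=(V,E,w)$ is the symmetric matrix $L_G$ with
quadratic form
\[
x^\top L_G x=\sum_{uv\in E}w_{uv}(x_u-x_v)^2 .
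\]
A spectral sparsifier \cite{ST} approximates this form within $1\pm\epsilon$ at
all vectors at once. Sparsifiers with $O(n/\epsilon^2)$ edges exist \cite{BSS},
and no data structure with this guarantee has a better dependence on $\epsilon$
\cite{ACK}. Andoni, Chen, Krauthgamer, Qin, Woodruff and Zhang \cite{ACK} found
that less space is needed if each query only has to succeed with good
probability. We use the terminology of \cite{JS}.

\begin{definition}[Spectral Sketch]
An \emph{$s$-sparse $\epsilon$-spectral sketch} of a positive semidefinite matrix
$M\in\R^{n\times n}$ is a random function $f:\R^n\to\R$, whose storage and
evaluation take $O(s)$ space, such that for every fixed $x\in\R^n$,
\[
\Pr\bigl[\,|f(x)-x^\top Mx|\le\epsilon\cdot x^\top Mx\,\bigr]\ge 2/3 .
\]
\end{definition}

For Laplacians, \cite{ACK} achieved size $\otilde(n/\epsilon^{1.6})$ and showed
that $\Omega(n/\epsilon)$ bits are necessary even for cut queries. The main
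theorem of Jambulapati and Sidford \cite[Theorem 1]{JS} closes the gap: for
polynomially bounded weights, it gives size and query time $\otilde(n/\epsilon)$
with construction time $\otilde(m)$. Its proof calls on a nearly-linear time
expander decomposition, which is a substantial theorem in its own right.

We show that this machinery can be avoided. In Section~\ref{sec:lap} we prove the
following form of their theorem, without invoking any result on graphs or
matrices beyond basic linear algebra.

\begin{theorem}[Sketching the Laplacian]\label{thm:main}
Let $G$ be a graph with $n$ vertices, $m$ edges and arbitrary positive weights.
Let $\epsilon\in(0,1)$ and $s=n\epsilon^{-1}\sqrt{\ln(e/\epsilon)}$. An $s$-sparse
$\epsilon$-spectral sketch of $L_G$ with query time $O(s)$ can be built by sorting
the edges by weight and doing $O(m)$ further work. For polynomially bounded
weights the total time is $O(m)$, and the sketch can be stored in $O(s\log n)$ bits.
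\end{theorem}

For comparison, the parameters in \cite{JS} give a sketch of
$O(n\epsilon^{-1}\log^{6.5}n)$ words. The other two results of \cite{JS} are
consequences of the Laplacian sketch.

\begin{theorem}[Sketching the Pseudoinverse \cite{JS}]\label{thm:pinv}
If $G$ has polynomially bounded weights, then $L_G^+$ has an
$\otilde(n/\epsilon)$-sparse $\epsilon$-spectral sketch with construction time
$\otilde(m)$ and query time $\otilde(n/\epsilon)$.
\end{theorem}

\begin{theorem}[All-Pairs Effective Resistances \cite{JS}]\label{thm:aper}
If $G$ has polynomially bounded weights, then in $\otilde(m)$ time one can build a
data structure of size $\otilde(n/\epsilon)$ from which, with high probability,
all effective resistances are recovered within $1\pm\epsilon$ in
$\otilde(n^2/\epsilon)$ time.
\end{theorem}

Our contribution is the proof of Theorem~\ref{thm:main}. We rederive
Theorems~\ref{thm:pinv} and~\ref{thm:aper} to confirm that the new sketch supports
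them. Those derivations follow \cite{JS} and, as there, cite a sparsification
algorithm and a Laplacian solver.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:approach} compares
our argument with earlier ones. Sections~\ref{sec:lap}, \ref{sec:pinv}
and~\ref{sec:aper} contain the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and have positive weights. We merge parallel edges and
discard loops and isolated vertices, so $n\le 2m$. Weights are \emph{polynomially
bounded} if they are integers of size $n^{O(1)}$. We count stored numbers and
arithmetic operations, and discuss bits at the end of Section~\ref{sec:lap}. The
notation $\otilde(\cdot)$ suppresses factors polylogarithmic in $n$ and
$1/\epsilon$. We write $x_U$ for the restriction of a vector to a set $U$,
$\|\cdot\|$ for the Euclidean norm, $M^+$ for the pseudoinverse, and $\preceq$ for
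the semidefinite order.

Consider a graph with weighted degrees $d_u$, degree matrix
$D=\mathrm{diag}(d_u)$ and weighted adjacency matrix $A$. Orient its edges
arbitrarily and define $B$ by $(Bz)_{uv}=\sqrt{w_{uv}}\,(z_u-z_v)$. The Laplacian
is $L=D-A=B^\top B$. For every vector $z$,
\begin{equation}\label{eq:basic}
\|Bz\|^2\le 2\,\|D^{1/2}z\|^2
\qquad\text{and}\qquad
\|D^{-1/2}Lz\|^2\le 2\,\|Bz\|^2 .
\end{equation}
The first inequality follows by summing $(z_u-z_v)^2\le 2z_u^2+2z_v^2$ with
weights $w_{uv}$. It says that $BD^{-1/2}$ has operator norm at most $\sqrt2$.
This gives the second, since $D^{-1/2}L=(BD^{-1/2})^\top B$.

A \emph{CountSketch} \cite{CCF} with $t$ rows is a random matrix $\Pi$ whose $i$th
column has a single nonzero entry, a uniform sign $\sigma_i$ placed in a uniform
row $h(i)$. All these choices are independent. The following estimate is standard
\cite{AMS,CCF,WDL}.

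\begin{lemma}[Hashing Inner Products]\label{lem:cs}
For fixed vectors $a,b$, the random variable $\ip{\Pi a}{\Pi b}$ has mean
$\ip ab$ and variance at most $2\|a\|^2\|b\|^2/t$.
\end{lemma}

\begin{proof}
We have
$\ip{\Pi a}{\Pi b}-\ip ab=\sum_{i<j}\sigma_i\sigma_j\mathbf 1[h(i)=h(j)]\,(a_ib_j+a_jb_i)$.
The signs make these terms uncorrelated with mean zero. The variance is therefore
$\frac1t\sum_{i<j}(a_ib_j+a_jb_i)^2\le\frac2t\sum_{i\ne j}a_i^2b_j^2$.
\end{proof}

\section{Approach}\label{sec:approach}

\subsection{Previous Approaches}

\textbf{Sketching Laplacians.} The basic idea, due to \cite{ACK}, is to store $D$
exactly and to sample $A$. With about $1/\epsilon$ samples per vertex, this
estimates $x^\top Lx$ with additive error about $\epsilon\cdot x^\top Dx$. The
difficulty is that $x^\top Dx$ may be far larger than $x^\top Lx$. On an expander,
Cheeger's inequality makes the two comparable once a constant is subtracted from
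$x$. Accordingly, \cite{JS} splits the weights into bits, repeatedly partitions
each of the resulting unweighted graphs with the algorithm of Spielman and Teng
\cite{ST}, and samples each piece. The pieces are only known to lie inside
expanders, and the variance is charged to those enclosing expanders.

Later work obtains sketches that are themselves graphs, using short cycle
decompositions \cite{CGP}, electrical routing \cite{JSSTZ}, or discrepancy walks
\cite{LWZ}. This is a stronger conclusion, which we do not prove. Each of these
sketches still uses an expander decomposition. Recently Liu, Nguyen, Shah and
Woodruff \cite{LNSW} gave a simple hashing-based sketch of size
$\otilde(n/\epsilon)$ that needs no decomposition. It answers only cut queries,
and they point out that their technique does not directly extend to spectral ones.

\medskip\noindent
\textbf{Random Contractions.} There is a precedent in the study of edge
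connectivity. A contraction that preserves a nontrivial minimum cut can be found
by expander decomposition \cite{Sar}, but also by letting each vertex contract
random incident edges \cite{GNT}. Closest to our construction is the \emph{star
contraction} of Apers, Efron, Gawrychowski, Lee, Mukhopadhyay and Nanongkai
\cite{AEG}, in which each vertex joins a random neighbor from a small random set
of centers. Their analysis uses the fact that this neighbor is uniformly
distributed, and so is unlikely to lie across a small cut.

\subsection{Our Approach}

We use star contraction to split the query vector. Suppose for now that $G$ is
unweighted with all degrees at least $1/\epsilon$. Order the vertices at random,
and let the \emph{center} $c(u)$ be the earliest neighbor of $u$. Write
\[
x=y+r,\qquad y_u=x_{c(u)},\qquad r_u=x_u-x_{c(u)} .
\]

\noindent
\textbf{The Residual Is Small.} Since $c(u)$ is a uniform neighbor of $u$, we have
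$\E[r^\top Dr]=2\,x^\top Lx$. This identity holds in every graph, and it replaces
both the decomposition and Cheeger's inequality. It shows that edge sampling is
accurate enough for $r^\top Lr$.

\medskip\noindent
\textbf{The Rest Is Low-Dimensional.} Centers tend to be early in the order, so
there are only $\otilde(\epsilon n)$ of them. We can therefore afford
$1/\epsilon^2$ numbers per center, which is enough to store a CountSketch of any
linear function of $y$. The remaining terms of $x^\top Lx$ are $\|By\|^2$ and
$2\ip{D^{1/2}r}{D^{-1/2}Ly}$. By \eqref{eq:basic}, all vectors in them have
expected squared norm $O(x^\top Lx)$, so hashing is accurate enough for both. It
matters that the cross term is an inner product over vertices rather than edges.
Its hash function then fits in $O(n)$ space, and can be applied to $r$ at query
time.

\medskip
To handle weights and low degrees, each vertex stores its heaviest edges exactly
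and takes its center from a random window of its sorted neighbor list.

Most of the ingredients are known. Besides star contraction, CountSketch and the
exact diagonal of \cite{ACK}, we use min-hashing \cite{Bro}, the textbook bound for
dominating sets \cite[Section 1.2]{AS}, and sampling of matrix entries by squared
magnitude \cite{AM}. The bound on $r$ is a randomized analogue of the weak
approximation property in aggregation-based multigrid \cite{VBM}. What is new, to
our knowledge, is the use of this splitting to sketch a quadratic form, together
with the window rule for weights.

\section{Sketching Laplacians}\label{sec:lap}

In Section~\ref{sub:given} we build a sketch from an arbitrary assignment of
centers. In Section~\ref{sub:general} we choose the centers and prove
Theorem~\ref{thm:main}.

\subsection{Sketching with Given Centers}\label{sub:given}

Let $H$ be a nonempty subgraph of $G$, and let $U\subseteq V$ be the set of
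endpoints of its edges. Throughout Section~\ref{sec:lap}, the symbols
$d_u,D,A,B,L$ refer to $H$. Let $c:U\to V$ be any map, let $Z=c(U)$ be its set of
centers, and let $k=|Z|$. For $x\in\R^V$ define
\[
R(x)=\sum_{u\in U}d_u\,(x_u-x_{c(u)})^2 .
\]

\begin{lemma}[Sketching with Given Centers]\label{lem:given}
For every integer $t\ge1$ one can construct, in $O(m+kt)$ time, a random function
$g$ such that for every $x\in\R^V$,
\[
\E[g(x)]=x_U^\top Lx_U
\qquad\text{and}\qquad
\Var[g(x)]\le\frac5t\bigl(2\,x_U^\top Lx_U+5R(x)\bigr)^2 .
\]
Its size and query time are $O(n+kt+N)$, where the number $N$ of sampled edges
satisfies $\E[N]\le n\sqrt t/2$.
\end{lemma}

Let $C\in\{0,1\}^{U\times Z}$ be the matrix with $(Cx_Z)_u=x_{c(u)}$.
Algorithm~\ref{alg:build} builds the sketch and Algorithm~\ref{alg:eval}
evaluates it.

\begin{algorithm}[ht]
\caption{\texttt{CenterSketch}$(H,c,t)$}\label{alg:build}
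Keep each edge $uv$ of $H$ independently with probability
$p_{uv}=\min\{1,\;t\,w_{uv}^2/(d_ud_v)\}$\;
$\widetilde A\gets$ the adjacency matrix of the kept edges, with weights
$w_{uv}/p_{uv}$\;
Draw independent CountSketches $\Pi_1\in\R^{t\times E(H)}$ and
$\Pi_2\in\R^{t\times U}$\;
Compute the $t\times k$ tables $M_1\gets\Pi_1BC$ and $M_2\gets\Pi_2D^{-1/2}LC$\;
\Return{$(c,\,D,\,\widetilde A,\,\Pi_2,\,M_1,\,M_2)$}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\texttt{CenterEval}$((c,D,\widetilde A,\Pi_2,M_1,M_2),\,x)$}\label{alg:eval}
$r\gets x_U-Cx_Z$\;
\Return{$g(x)=\|M_1x_Z\|^2+2\ip{\Pi_2D^{1/2}r}{M_2x_Z}+r^\top(D-\widetilde A)\,r$}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:given}]
\emph{Expectation and variance.} Put $y=Cx_Z$, so that $x_U=y+r$. Write
$Y=\|By\|^2$ and $R=R(x)=\|D^{1/2}r\|^2$. Then
\begin{align*}
x_U^\top Lx_U&=\|By\|^2+2\ip{D^{1/2}r}{D^{-1/2}Ly}+r^\top(D-A)\,r,\\
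g(x)&=\|\Pi_1By\|^2+2\ip{\Pi_2D^{1/2}r}{\Pi_2D^{-1/2}Ly}+r^\top(D-\widetilde A)\,r .
\end{align*}
The three terms of $g(x)$ are independent. By Lemma~\ref{lem:cs} and
$\E[\widetilde A]=A$, each has the corresponding term of the first line as its mean.

By Lemma~\ref{lem:cs}, the first term has variance at most $2Y^2/t$. Since
$\|D^{-1/2}Ly\|^2\le2Y$ by \eqref{eq:basic}, the second has variance at most
$16RY/t$. In the third, only edges with $p_{uv}<1$ are random, so its variance is
at most
\[
\sum_{uv\in E(H):\,p_{uv}<1}\frac{(2w_{uv}r_ur_v)^2}{p_{uv}}
\le\frac4t\sum_{uv\in E(H)}(d_ur_u^2)(d_vr_v^2)\le\frac{2R^2}{t}.
\]
Adding these and using $6RY\le3Y^2+3R^2$, we get
\[
\Var[g(x)]\le\frac{2Y^2+16RY+2R^2}{t}\le\frac{5(Y+R)^2}{t}.
\]
The claimed bound follows, because \eqref{eq:basic} gives
$Y\le2\|Bx_U\|^2+2\|Br\|^2\le2\,x_U^\top Lx_U+4R$.

\smallskip
\emph{Space and time.} By $\min\{1,a^2\}\le a$ for $a\ge0$ and the AM--GM
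inequality,
\[
\E[N]\le\sum_{uv\in E(H)}\frac{\sqrt t\,w_{uv}}{\sqrt{d_ud_v}}
\le\frac{\sqrt t}2\sum_{uv\in E(H)}\Bigl(\frac{w_{uv}}{d_u}+\frac{w_{uv}}{d_v}\Bigr)
=\frac{\sqrt t\,|U|}2 .
\]
The objects $c,D,\Pi_2$ take $O(n)$ space, $\widetilde A$ takes $O(N)$, and the
tables take $O(kt)$. A query reads each stored number $O(1)$ times. Finally,
$\Pi_1$ and $\Pi_2$ have one nonzero per column and $C$ has one nonzero per row.
Each nonzero of $B$ or $L$ therefore contributes to exactly one table entry, and
the tables are filled in $O(m+kt)$ time.
\end{proof}

\subsection{Sketching General Graphs}\label{sub:general}

It remains to make both $k$ and $R(x)$ small. Algorithm~\ref{alg:centers} does so
after setting aside a few edges. Its window is well defined, because an edge
$uv_j$ of $H$ was not marked by $u$ and hence has $j>\alpha$.

\begin{algorithm}[ht]
\caption{\texttt{ChooseCenters}$(G,\alpha)$}\label{alg:centers}
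Each vertex sorts its neighbors by nonincreasing edge weight and marks the edges to
the first $\alpha$ of them (to all of them, if there are fewer)\;
$F\gets$ the edges marked by at least one endpoint\;
$H\gets$ the graph of the other edges, with vertex set $U$ and degrees $d_u$\;
Draw a uniformly random ordering $\pi$ of $V$\;
\For{\upshape each $u\in U$, with sorted list $v_1,v_2,\dots$ of neighbors in $G$}{
Independently of $\pi$, pick one edge $uv_j$ of $H$, with probability
$w_{uv_j}/d_u$\;
$W_u\gets\{v_{j-\alpha},\dots,v_{j-1}\}$\;
$c(u)\gets$ the member of the window $W_u$ that comes first in $\pi$\;
}
\Return{$(F,H,c)$}
\end{algorithm}

\begin{lemma}[Choosing Centers]\label{lem:centers}
Let $\alpha\ge1$ be an integer. Once the edges are sorted by weight,
Algorithm~\ref{alg:centers} runs in $O(m)$ time. Its output satisfies
$|F|\le n\alpha$ and, for every fixed $x\in\R^V$,
\[
\E[R(x)]\le2\,x^\top L_Gx
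\qquad\text{and}\qquad
\E[k]\le\frac{n(1+\ln\alpha)}{\alpha}.
\]
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\alpha=\lceil\epsilon^{-1}\sqrt{\ln(e/\epsilon)}\,\rceil$ and
$t=\lceil(270/\epsilon)^2\rceil$, so that $n\alpha=O(s)$. If $m\le n\alpha$, store
$G$ itself. Otherwise run \texttt{ChooseCenters}$(G,\alpha)$, store $F$, and build
$g$ by \texttt{CenterSketch}$(H,c,t)$. The sketch is
\[
f(x)=\sum_{uv\in F}w_{uv}(x_u-x_v)^2+g(x).
\]

Fix $x$ and let $Q=x^\top L_Gx$, so that $x_U^\top Lx_U\le Q$. By
Lemma~\ref{lem:given}, conditionally on $c$ the value $f(x)$ has mean $Q$ and
standard deviation at most $\sqrt{5/t}\,(2Q+5R(x))$. The mean absolute deviation
is at most the standard deviation. Averaging over $c$ with
Lemma~\ref{lem:centers} therefore gives
\[
\E\,|f(x)-Q|\le\sqrt{5/t}\,\bigl(2Q+5\,\E[R(x)]\bigr)
\le12\sqrt{5/t}\;Q\le\frac{\epsilon Q}{10}.
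\]
By Markov's inequality, $|f(x)-Q|\le\epsilon Q$ with probability at least $0.9$.

For the size, note that $1+\ln\alpha=O(\ln(e/\epsilon))$, and so
$t(1+\ln\alpha)=O(\alpha^2)$. The two lemmas give
\[
\E[kt+N]\le\mu:=\frac{nt(1+\ln\alpha)}{\alpha}+\frac{n\sqrt t}2=O(n\alpha).
\]
Both $k$ and $N$ are known before the tables are allocated. If $kt+N>10\mu$, which
has probability at most $0.1$, we stop and output the zero function. The sketch
then always has size and query time $O(n\alpha)$, and it answers each fixed query
correctly with probability at least $0.8$. The work after sorting is
$O(m+n\alpha)=O(m)$. Polynomially bounded weights can be radix sorted in $O(m)$
time, and their bit complexity is treated below.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:centers}]
The bounds on $|F|$ and on the running time are immediate.

Fix $u\in U$, with sorted neighbors $v_1,v_2,\dots$. Given $W_u$, the center $c(u)$
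is uniform among its $\alpha$ members. The window contains $v_i$ exactly when the
chosen index satisfies $i<j\le i+\alpha$. There are at most $\alpha$ such indices,
and each has $w_{uv_j}\le w_{uv_i}$. Hence
\[
\Pr[c(u)=v_i]
=\frac1\alpha\sum_{\substack{i<j\le i+\alpha\\ uv_j\in E(H)}}\frac{w_{uv_j}}{d_u}
\le\frac{w_{uv_i}}{d_u},
\]
and so
\[
\E[R(x)]\le\sum_{u\in U}\;\sum_{v:\,uv\in E}w_{uv}(x_u-x_v)^2\le2\,x^\top L_Gx .
\]

To count the centers, view $\pi$ as the increasing order of independent uniform
labels in $[0,1]$, and let $\theta=(\ln\alpha)/\alpha$. A center either has label
at most $\theta$, or equals $c(u)$ for some $u$ whose window has all $\alpha$
labels above $\theta$. Thus
\[
\E[k]\le n\theta+n(1-\theta)^\alpha\le n\theta+ne^{-\alpha\theta}
=\frac{n(1+\ln\alpha)}\alpha .\qedhere
\]
\end{proof}

\noindent
\textbf{Bit Complexity.} For polynomially bounded weights, only the square roots
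in the tables need attention, and they can be removed without rounding. Each of the
two hashed terms estimates an inner product $\ip ab$. Before hashing, multiply
$a_i$ and divide $b_i$ by a factor $\lambda_i\in[1,2)$. This preserves $\ip ab$
and increases $\|a\|^2\|b\|^2$ by a factor of at most $4$, which we offset by
quadrupling $t$. Choose the factors so that $\lambda_{uv}\sqrt{w_{uv}}$ in the
first term, and $\lambda_u\sqrt{d_u}$ in the second, are powers of two. The first
term now needs one table for each side of its inner product. Every stored number is
then a rational with $O(\log n)$ bits; here $t=O(n^2)$, because $m>n\alpha$ forces
$1/\epsilon<n$. This completes the proof of Theorem~\ref{thm:main}.

\section{Sketching the Pseudoinverse}\label{sec:pinv}

The reduction in this section is that of \cite[Section 5]{JS}. It combines a sketch
of $L_G$ with a solver of accuracy only $\sqrt\epsilon$.

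\begin{lemma}[Pseudoinverse Reduction, after \cite{JS}]\label{lem:reduction}
Let $\epsilon\in(0,1)$ and let $S$ be a symmetric matrix with
\begin{equation}\label{eq:S}
(1-\sqrt\epsilon)\,L_G^+\preceq S\preceq(1+\sqrt\epsilon)\,L_G^+ .
\end{equation}
Let $b\in\R^V$ and $z=Sb$. If $|f(z)-z^\top L_Gz|\le\epsilon\cdot z^\top L_Gz$, then
\[
\bigl|\,2b^\top z-f(z)-b^\top L_G^+b\,\bigr|\le5\epsilon\cdot b^\top L_G^+b .
\]
\end{lemma}

\begin{proof}
Let $T=L_G^{1/2}SL_G^{1/2}$ and $\beta=(L_G^+)^{1/2}b$. By \eqref{eq:S}, the
matrices $S$ and $L_G$ have the same kernel, and the eigenvalues of $T$ on the
range of $L_G$ lie within $\sqrt\epsilon$ of $1$. We have
$b^\top L_G^+b=\|\beta\|^2$, $b^\top z=\beta^\top T\beta$ and
$z^\top L_Gz=\|T\beta\|^2\le4\|\beta\|^2$. Hence
\[
\bigl|\,2b^\top z-z^\top L_Gz-b^\top L_G^+b\,\bigr|
=\|(I-T)\beta\|^2\le\epsilon\|\beta\|^2 .
\]
Replacing $z^\top L_Gz$ by $f(z)$ adds at most $4\epsilon\|\beta\|^2$.
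\end{proof}

To obtain $S$ we cite two published algorithms. Their failure probabilities are
tunable, so we may run them on each connected component and assume that each
succeeds overall with probability $0.99$.
\begin{itemize}
\item \emph{Sparsification} \cite{SS,KLP}. Given $G$ with polynomially bounded
weights and $\eta\in(0,1)$, one can find in $\otilde(m)$ time a reweighted subgraph
with $\otilde(n/\eta^2)$ edges whose Laplacian $L'$ satisfies
$(1-\eta)L_G\preceq L'\preceq(1+\eta)L_G$.
\item \emph{Approximate Cholesky factorization} \cite{KS}. Given the Laplacian $L'$
of a graph with $m'$ edges, one can find in $\otilde(m')$ time a factorization of a
symmetric matrix $P$ with $\frac12L'\preceq P\preceq\frac32L'$. The factorization
has size $\otilde(m')$ and allows $P^+$ to be applied in $\otilde(m')$ time.
\end{itemize}

\begin{lemma}[Approximate Solver]\label{lem:solver}
For polynomially bounded weights, one can compute in $\otilde(m)$ time an implicit
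symmetric matrix $S$ that satisfies \eqref{eq:S} with probability at least $0.98$.
It takes $\otilde(n/\epsilon)$ space to store and $\otilde(n/\epsilon)$ time to apply.
\end{lemma}

\begin{proof}
Compute $L'$ with $\eta=\sqrt\epsilon/2$, and then $P$. Let $q$ be the least
integer with $(2/3)^q\le\eta$, and let $S$ be $q$ steps of Richardson iteration:
\[
S=\tfrac12\sum_{i=0}^{q-1}\bigl(I-\tfrac12P^+L'\bigr)^iP^+ .
\]
We store only $L'$, $q$ and the factorization of $P$, which gives the time and
space bounds. Suppose both algorithms succeed. The matrix $S$ is symmetric and
vanishes on $\ker L'$. The eigenvalues of $X=\frac12L'^{1/2}P^+L'^{1/2}$ on the
range of $L'$ lie in $[\frac13,1]$, and
$L'^{1/2}SL'^{1/2}=\sum_{i<q}(I-X)^iX=I-(I-X)^q$. Thus
$(1-\eta)L'^+\preceq S\preceq L'^+$. This implies \eqref{eq:S}, since
$\frac{1-\eta}{1+\eta}\ge1-2\eta$ and $\frac1{1-\eta}\le1+2\eta$.
\end{proof}

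\begin{proof}[Proof of Theorem~\ref{thm:pinv}]
Build $S$ by Lemma~\ref{lem:solver} and, independently, $f$ by
Theorem~\ref{thm:main}, both with $\epsilon/5$ in place of $\epsilon$. On query
$b$, compute $z=Sb$ and return $2b^\top z-f(z)$. The vector $z$ is independent of
$f$, so the hypotheses of Lemma~\ref{lem:reduction} hold with probability at least
$0.98\cdot0.8>2/3$. The time and space bounds are those of $S$ and $f$.
\end{proof}

\section{All Pairs Effective Resistances}\label{sec:aper}

The effective resistance between vertices $u$ and $v$ of the same component is
$b^\top L_G^+b$, where $b$ is the difference of their indicator vectors. Following
\cite[Section 6]{JS}, we answer all these queries together by writing the sketch
out as a matrix.

\begin{proof}[Proof of Theorem~\ref{thm:aper}]
The vectors $x_Z$ and $r$ in Algorithm~\ref{alg:eval} are images of $x$ under
matrices with $O(n)$ nonzeros. Hence $f(x)=x^\top Kx$, where $K$ is a sum of four
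products, each of $O(1)$ explicit matrices with $\otilde(n/\epsilon)$ nonzeros.
So $K$ can be applied to a vector in $\otilde(n/\epsilon)$ time, as can $S$.

The sketch of Theorem~\ref{thm:pinv} returns $b^\top(2S-SKS)\,b$. We compute the
matrix $2S-SKS$ one column at a time, in $\otilde(n^2/\epsilon)$ time overall. Each
resistance estimate is then read from four entries, and is correct with
probability at least $2/3$. Keep $O(\log n)$ independent sketches and report the
median for each pair. By a Chernoff bound and a union bound over the pairs, all
answers are correct with high probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ST} D.~A. Spielman and S.-H. Teng, ``Spectral sparsification of graphs,''
\emph{SIAM J. Comput.}, 2011.

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava, ``Twice-Ramanujan
sparsifiers,'' \emph{SIAM J. Comput.}, 2012.

\bibitem{ACK} A.~Andoni, J.~Chen, R.~Krauthgamer, B.~Qin, D.~P. Woodruff, and
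Q.~Zhang, ``On sketching quadratic forms,'' in \emph{ITCS}, 2016. arXiv:1511.06099.

\bibitem{JS} A.~Jambulapati and A.~Sidford, ``Efficient $\otilde(n/\epsilon)$
spectral sketches for the Laplacian and its pseudoinverse,'' in \emph{SODA}, 2018.
arXiv:1711.00571.

\bibitem{CCF} M.~Charikar, K.~Chen, and M.~Farach-Colton, ``Finding frequent items
in data streams,'' in \emph{ICALP}, 2002.

\bibitem{AMS} N.~Alon, Y.~Matias, and M.~Szegedy, ``The space complexity of
approximating the frequency moments,'' in \emph{STOC}, 1996.

\bibitem{WDL} K.~Weinberger, A.~Dasgupta, J.~Langford, A.~Smola, and J.~Attenberg,
``Feature hashing for large scale multitask learning,'' in \emph{ICML}, 2009.

\bibitem{CGP} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang,
``Graph sparsification, spectral sketches, and faster resistance computation, via
short cycle decompositions,'' in \emph{FOCS}, 2018. arXiv:1805.12051.

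\bibitem{JSSTZ} A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian, and Y.~Zhao,
``Eulerian graph sparsification by effective resistance decomposition,''
arXiv:2408.10172, 2024.

\bibitem{LWZ} L.~C. Lau, R.~Wang, and H.~Zhou, ``Spectral sparsification by
deterministic discrepancy walk,'' arXiv:2408.06146, 2024.

\bibitem{LNSW} Y.~P. Liu, H.-A. Nguyen, V.~Shah, and D.~P. Woodruff, ``A nearly
optimal min-cut algorithm for dynamic streams,'' arXiv:2610.34097, 2026.

\bibitem{Sar} T.~Saranurak, ``A simple deterministic algorithm for edge
connectivity,'' in \emph{SOSA}, 2021.

\bibitem{GNT} M.~Ghaffari, K.~Nowicki, and M.~Thorup, ``Faster algorithms for edge
connectivity via random 2-out contractions,'' in \emph{SODA}, 2020.
arXiv:1909.00844.

\bibitem{AEG} S.~Apers, Y.~Efron, P.~Gawrychowski, T.~Lee, S.~Mukhopadhyay, and
D.~Nanongkai, ``Cut query algorithms with star contraction,'' in \emph{FOCS}, 2022.
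arXiv:2201.05674.

\bibitem{Bro} A.~Z. Broder, ``On the resemblance and containment of documents,'' in
\emph{Compression and Complexity of Sequences}, 1997.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed.
Wiley, 2016.

\bibitem{AM} D.~Achlioptas and F.~McSherry, ``Fast computation of low-rank matrix
approximations,'' \emph{J. ACM}, 2007.

\bibitem{VBM} P.~Van\v{e}k, M.~Brezina, and J.~Mandel, ``Convergence of algebraic
multigrid based on smoothed aggregation,'' \emph{Numer. Math.}, 2001.

\bibitem{SS} D.~A. Spielman and N.~Srivastava, ``Graph sparsification by effective
resistances,'' \emph{SIAM J. Comput.}, 2011. arXiv:0803.0929.

\bibitem{KLP} I.~Koutis, A.~Levin, and R.~Peng, ``Faster spectral sparsification
and numerical algorithms for SDD matrices,'' \emph{ACM Trans. Algorithms}, 2016.

\bibitem{KS} R.~Kyng and S.~Sachdeva, ``Approximate Gaussian elimination for
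Laplacians: fast, sparse, and simple,'' in \emph{FOCS}, 2016.

\end{thebibliography}

\end{document}
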